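\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\begin{abstract}
We give a one-page proof, without class field theory or cohomology, that any finite abelian group embeds in the class groups of infinitely many real cyclotomic fields, and we show that conductors with two prime factors suffice.
\end{abstract}

\title[Real cyclotomic fields of conductor $pq$]{Subgroups of class groups of real cyclotomic fields of conductor $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Which finite abelian groups can be found inside the class group of a real cyclotomic field $\Q(\zeta_n)^+$? For the full cyclotomic fields, Cornell \cite{C1} showed that all of them can. In the real case, Cornell \cite{C3} and Cornell and Rosen \cite{CR} obtained the elementary abelian groups, and Yamamura \cite{Y} obtained arbitrary groups for real multiquadratic fields in place of cyclotomic ones. Mishra, Schoof and Washington \cite{MSW} answered the question by proving the first assertion of the following theorem. We give a simpler proof, which also yields the second assertion.

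\begin{thm}\label{main}
Any finite abelian group $G$ embeds in the class groups of infinitely many real cyclotomic fields. More precisely, suppose that $G$ is generated by $s\ge 1$ elements, and let $q\ge 2s+3$ be a prime. Then $G$ embeds in the class group of $\Q(\zeta_{pq})^+$ for infinitely many primes $p$.
\end{thm}

There are two proofs in \cite{MSW}. The first starts from the quadratic and cubic fields of Yamamoto, Weinberger and Uchida, and carries their ideal classes up a tower by means of Hilbert class fields. The second uses the Tate cohomology of the idele class group and Schur multipliers. In both, the number of ramified primes grows with the rank of $G$.

Here we detect an ideal class by taking its norm to $\Q(\zeta_q)^+$ and reducing a generator modulo $p$. Fermat's little theorem shows that this map is well defined, and the number field form of Dirichlet's theorem on primes in progressions shows that it is onto. Nothing else is needed beyond basic algebraic number theory. The proof occupies Sections 2 and 3; the last two sections are complements.

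The underlying idea is that of genus characters, which goes back to Gauss. The closest earlier work is the relative genus theory of Furuta \cite{Fu} and Cornell \cite{C1, C2, C3}, and Section 5 explains the connection. Auxiliary primes modulo which units become powers are also a familiar tool, for example in Thaine's work \cite{T}. The contribution of this note is to apply these ideas to a single extension, $\Q(\zeta_{pq})^+/\Q(\zeta_q)^+$, in which everything can be checked by hand.

The two refinements noted in \cite{MSW} follow as well. For fixed $q$, none of our fields contains another, since each is ramified at its own prime $p$. Since $q$ and $p$ may be taken arbitrarily large, the fields can be made unramified at any given finite set of primes.

\section{\bf Norms of Ideals Modulo $p$}

We write $Cl_F$ for the class group of a number field $F$ and $O_F$ for its ring of integers. By duality, a subquotient of a finite abelian group is isomorphic to a subgroup of it.

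We use Hecke's extension of Dirichlet's theorem: every ray class of a number field contains infinitely many prime ideals. (See \cite{H}, where it is proved without class field theory, or \cite[VII, Theorem 13.2]{N}.) For the ray class of $(\alpha)$ modulo a positive integer $n$, it gives the following.
\begin{quote}
(D) \ If $\alpha\in O_F$ is nonzero and prime to $n$, then some $\pi\in O_F$ with $\pi\equiv\alpha \pmod n$ generates a prime ideal.
\end{quote}

Let $q\ge 5$ be a prime and put $k=\Q(\zeta_q)^+$ and $r=(q-3)/2$, so that $[k:\Q]=r+1$. Let $p$ be a prime that splits completely in $k$, say
$$
pO_k=\fp_0\fp_1\cdots\fp_r, \qquad O_k/\fp_i=\F_p .
$$
Put $\zeta=\zeta_p\zeta_q$ and $K=\Q(\zeta)^+=\Q(\zeta_{pq})^+$. The group $\mathrm{Gal}(K/k)$ consists of the restrictions of the $p-1$ automorphisms $\zeta\mapsto\zeta_p^a\zeta_q$ with $1\le a\le p-1$. Let $N$ be the norm from $K$ to $k$. For $\alpha\in k^*$ prime to $p$, set
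$$
\rho(\alpha)=(\alpha \bmod \fp_1,\ \dots,\ \alpha \bmod \fp_r)\in(\F_p^*)^r .
$$
The prime $\fp_0$ is left out on purpose.

\begin{lemma}\label{fermat}
If $\beta\in K^*$ is prime to $p$, then $\rho(N\beta)=1$.
\end{lemma}

\begin{proof}
Since $\beta$ is a quotient of two algebraic integers prime to $p$, we may assume that it lies in $O_K$, which is $\Z[\zeta+\zeta^{-1}]$ by \cite[Proposition 2.16]{W}. Write $\beta=f(\zeta+\zeta^{-1})$ with $f\in\Z[X]$, and put $b=f(\zeta_q+\zeta_q^{-1})\in O_k$. Modulo any prime of $\Q(\zeta)$ above $\fp_i$ we have $\zeta_p\equiv 1$, so all $p-1$ conjugates of $\beta$ over $k$ are congruent to $b$, and $b\not\equiv 0$. Hence $N\beta\equiv b^{p-1}\equiv 1\pmod{\fp_i}$.
\end{proof}

\begin{prop}\label{key}
The group $A=(\F_p^*)^r/\rho(O_k^*)$ is a subquotient of $Cl_K$.
\end{prop}

\begin{proof}
Let $J$ be the group of fractional ideals of $K$ that are prime to $p$ and have principal norm in $k$. A generator of a principal ideal is unique up to a unit, so there is a homomorphism
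$$
\theta:J\longrightarrow A,\qquad \theta(\mathfrak a)=\rho(\alpha)\bmod \rho(O_k^*)\quad\text{if } N\mathfrak a=(\alpha).
$$
By Lemma \ref{fermat}, $\theta$ is trivial on principal ideals, so it factors through the image of $J$ in $Cl_K$. It remains to show that $\theta$ is onto.

Given $(a_1,\dots,a_r)\in(\F_p^*)^r$, put $a_0=(a_1\cdots a_r)^{-1}$. By the Chinese remainder theorem and (D), there is a prime ideal $(\pi)$ of $O_k$ with
$$
\pi\equiv a_i \pmod{\fp_i}\quad (0\le i\le r),\qquad \pi\equiv 1\pmod q .
$$
The integer $N_{k/\Q}(\pi)$ is congruent to $a_0a_1\cdots a_r=1$ modulo $p$ and to $1$ modulo $q$. Thus $\#(O_k/\pi)\equiv\pm1\pmod{pq}$. The Frobenius of $(\pi)$ in $\Q(\zeta)/k$ therefore sends $\zeta$ to $\zeta^{\pm1}$, so it is trivial on $K$, and $(\pi)$ splits completely in $K$. A prime $\mathfrak L$ of $K$ above $(\pi)$ then has $N\mathfrak L=(\pi)$. Hence $\mathfrak L\in J$, and $\theta(\mathfrak L)$ is the class of $(a_1,\dots,a_r)$.
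\end{proof}

\section{\bf Proof of Theorem 1}

Let $M=\#G$, and let $k$ and $r$ be as above. Since $r\ge s$, the group $G$ is a quotient of $(\Z/M\Z)^r$.

Let $L$ be the field obtained from $k$ by adjoining all $M$th roots of all units of $O_k$. It contains $\zeta_M$, and it is a number field because $O_k^*$ is finitely generated. Let $p$ be any of the infinitely many primes that do not divide $M$ and split completely in $L$. Then $p$ splits completely in $k$, we have $p\equiv1\pmod M$, and every unit of $O_k$ is an $M$th power modulo every $\fp_i$. Therefore $A$ maps onto
$$
\bigl(\F_p^*/(\F_p^*)^M\bigr)^r\simeq(\Z/M\Z)^r,
$$
and hence onto $G$. By Proposition \ref{key}, $G$ is a subquotient of the class group of $K=\Q(\zeta_{pq})^+$, so it is isomorphic to a subgroup. As $[K:k]=p-1$, different primes $p$ give different fields. \qed

\section{\bf Remarks}

We add a comment on the choice of $p$ and some examples of Proposition~\ref{key}.

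\begin{itemize}
\item[(i)] The existence of infinitely many primes that split completely in $L$ is elementary. The field $L$ is Galois over $\Q$. Let $f$ be the minimal polynomial of an algebraic integer generating it. Euclid's argument shows that infinitely many primes divide some value of $f$ on $\Z$. Each of these, unless it divides the discriminant of $f$, lies below an unramified prime of degree one and so splits completely.

\item[(ii)] For $q=5$ we have $r=1$, and $O_k^*$ is generated by $-1$ and a root $\varepsilon$ of $X^2-X-1$. For $p=29$, $139$, $211$ we may take $\rho(\varepsilon)=6$, $76$, $33$, respectively. Since
$$
6^7\equiv-1\ (\mathrm{mod}\ 29),\quad 76^{23}\equiv-1\ (\mathrm{mod}\ 139),\quad 33^{21}\equiv-1\ (\mathrm{mod}\ 211),
$$
the real cyclotomic fields of conductors $145$, $695$, $1055$ have ideal classes of orders $2$, $3$, $5$, respectively.

\item[(iii)] Some condition on the units is necessary. The prime $13$ splits completely in $\Q(\zeta_7)^+$, but $\Q(\zeta_{91})^+$ has class number $1$ (see \cite{vdL}). In agreement with this, the units $\eta=\zeta_7+\zeta_7^{-1}$ and $\eta^2-2$ have images $(7,8)$ and $(8,10)$ under $\rho$, for a suitable numbering of the $\fp_i$, and these generate $(\F_{13}^*)^2$.
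\end{itemize}

\section{\bf Strengthening Proposition 3}

If class field theory is allowed, it can replace both Lemma \ref{fermat} and (D), and it gives slightly more. The argument is an instance of Cornell's use of Abhyankar's lemma \cite{C1}. We keep the notation of Section 2. The group $A$ is a subgroup of the ray class group of $k$ modulo $\fp_1\cdots\fp_r$, so the following statement implies Proposition \ref{key}.

\begin{thm}
The ray class group of $k$ modulo $\fp_1\cdots\fp_r$ is a quotient of $Cl_K$.
\end{thm}

\begin{proof}
Let $R$ be the corresponding ray class field. The extension $R/k$ is unramified at all places other than $\fp_1,\dots,\fp_r$, and at these its ramification indices divide $\#(O_k/\fp_i)^*=p-1$. The extension $K/k$ is totally ramified of degree $p-1$ at each of $\fp_0,\dots,\fp_r$. Ramification at $\fp_0$ gives $R\cap K=k$. Abhyankar's lemma says that tame ramification of index $e$ disappears after base change to an extension whose ramification index is divisible by $e$. Hence the abelian extension $RK/K$ is everywhere unramified, and $\mathrm{Gal}(RK/K)\simeq\mathrm{Gal}(R/k)$ is a quotient of $Cl_K$.
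\end{proof}

\end{document}
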